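\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\LL}{{\cal L}}
\newcommand{\CC}{{\cal C}}
\newcommand{\FF}{{\cal F}}
\newcommand{\KK}{{\cal K}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Spherical steady-state accretion of a relativistic gas with collisions into a Schwarzschild black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The steady accretion of a kinetic gas by a Schwarzschild black hole is known explicitly when collisions are neglected. In this article we treat the full nonlinear Boltzmann equation, for a gas with a contact interaction which is fed by a thermal reservoir at finite radius. We prove that a steady spherical flow exists for every temperature and every Knudsen number. Its distribution function is bounded, and all its observables are continuous up to the horizon. We also bound the accretion rates and the entropy production independently of the cross section and of the reservoir's position. Finally, we show that the limit of weak collisions is singular: the collisionless flow is recovered near the horizon, but every bound trajectory remains populated.
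\end{abstract}

\section{Introduction}

The relativistic kinetic theory of gases~\cite{CK} describes matter near a black hole whatever its mean free path. For steady spherical accretion, the two extreme cases are well understood. A perfect fluid follows the Bondi-Michel flow~\cite{Bondi,Michel}. The collisionless problem was solved by Rioseco and Sarbach~\cite{RS1}, who went on to compute the accretion rates, density and pressures as functions of temperature and radius~\cite{RS2}. They traced the departure from fluid behavior to the trajectories which the reservoir leaves empty, and they asked how collisions change this picture.

The collisionless model has since been extended to reservoirs at finite radius~\cite{Gamboa}, to moving, general static and rotating black holes~\cite{MO,MS,MMS}, and to charged particles~\cite{LZ}. Collisions around black holes have been studied with Fokker-Planck and conducting-fluid approximations~\cite{BW,SP,Meng}. For the steady Boltzmann equation itself, the closest results known to us concern a slab in flat space. There, Arkeryd and Nouri obtained large $L^1$ solutions, either by truncating collisions at small velocities~\cite{AN95} or by prescribing the mass instead of the amplitude of the inflow~\cite{AN98}, and Jang and Yun treated the relativistic equation~\cite{JY}. A black hole brings new difficulties: trajectories which meet no boundary, trapping at the photon sphere, and unbounded blueshift at the horizon.

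The purpose of this article is to solve the accretion problem with collisions. Theorem~\ref{T1} gives a bounded steady flow for every prescribed reservoir, with no smallness assumption and no truncation. Theorem~\ref{T2} bounds its accretion rates, and Theorem~\ref{T3} describes the limit of weak collisions. The main point is that the horizon limits the radial pressure, while gravity turns this limit into a bound on the amount of gas.

Several of our tools come from elsewhere. We use Carleman's representation of the gain term and its smoothing property~\cite{Carleman,Lions,Andreasson}, the comparison of direct and inverse collisions through the entropy production~\cite{DL,Cercignani,AN95}, velocity averaging~\cite{GLPS}, and multipliers of redshift and Morawetz type~\cite{DR}.

\section{The spherical steady-state model}

We neglect the self-gravity of the gas and choose units in which $G$, $c$, the black hole mass and the particle mass are one. The areal radius is $\xi$, the horizon lies at $\xi=r_H=2$, and $N=1-2/\xi$. The reservoir lies at $\xi=R>6$ and has inverse temperature $z>0$.

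Let $\tau$ be proper time and $V$ the ingoing Eddington-Finkelstein time. We label a momentum by $q=dV/d\tau>0$ and by its tangential part $p_\perp\in\mathbb R^2$. With $m_\perp=\sqrt{1+p_\perp^2}$, put
\begin{equation}
\varepsilon=\frac12\Big(Nq+\frac{m_\perp^2}{q}\Big),\qquad
u=\frac12\Big(Nq-\frac{m_\perp^2}{q}\Big),\qquad
\gamma=\varepsilon+\frac q\xi=\frac12\Big(q+\frac{m_\perp^2}{q}\Big).
\end{equation}
These are the conserved energy, the radial velocity $d\xi/d\tau$, and the energy in a frame which is regular at the future horizon. Like $q$, they are linear in the four-momentum. The angular momentum is $\lambda=\xi|p_\perp|$. For $\xi\geq5/2$ one has $q\le10\varepsilon$ and $\gamma\le5\varepsilon$. For $\xi>2$ we also use the radial rapidity $\zeta$:
\begin{equation}
\varepsilon=\sqrt N m_\perp\cosh\zeta,\qquad u=\sqrt N m_\perp\sinh\zeta,\qquad q=m_\perp e^\zeta/\sqrt N .
\end{equation}
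The invariant volume element is $dp=dq\,d^2p_\perp/q=d\zeta\,d^2p_\perp=du\,d^2p_\perp/\varepsilon$. All distribution functions are independent of the direction of $p_\perp$, so that
\begin{equation}\label{measure}
\xi^2|u|\,dp=\pi\,d\varepsilon\,d\lambda^2,\qquad
d\mu:=\xi^2d\xi\,dp=\pi\,d\varepsilon\,d\lambda^2\,d\tau .
\end{equation}
The Liouville operator $\LL=d/d\tau$ preserves $\mu$, $\varepsilon$ and $\lambda$, and
\begin{equation}\label{geo}
\LL u=\frac{-1+(\xi-3)p_\perp^2}{\xi^2},\qquad \LL(\xi^2q)=(\xi-3)q^2-\xi .
\end{equation}

For a pair of momenta let $s=-(p+p_*)^2$, $g=\sqrt{s-4}$ and $b=g/\sqrt s\le1$. We assume a contact interaction, that is, isotropic scattering with total cross section $4\sigma_0/s$. At low energies this is a gas of hard spheres. After absorbing a factor $2\sigma_0$ into $f$, the Boltzmann equation~\cite{CK} reads
\begin{equation}\label{BE}
\LL f=Q[f]=Q^+[f]-\nu[f]f,\qquad
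Q^+[f]=\int b\,\overline{f'f'_*}\,dp_*,\qquad \nu[f]=\int bf_*\,dp_* .
\end{equation}
Primes refer to the outgoing particles, and the bar averages over their direction in the center-of-mass frame. The reservoir imposes
\begin{equation}\label{BC}
f=a\,e^{-z\varepsilon}\qquad\text{for }\xi=R,\ u<0 .
\end{equation}
The corresponding density at infinity is $n_\infty=4\pi aK_2(z)/z$, with $K_2$ the modified Bessel function. In our normalization $n_\infty$ equals $\sigma_0r_H$ times the physical density. Hence $a$ is proportional to the inverse Knudsen number.

We write $\av\psi=\int\psi f\,dp$ and $A=A[f]=\av1=-T^\mu{}_\mu$, and $A\{\dots\}$ for the part of $A$ due to particles satisfying a given condition. Note that $\nu\le A$. A \emph{regular flow} is a solution $f\geq0$ of (\ref{BE}) and (\ref{BC}) such that $f$ and $\LL f$ are bounded and $\sup_\xi\av{\gamma^k}<\infty$ for all $k$. We always take the representative of $f$ which is Lipschitz along almost every trajectory.

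\begin{theorem}\label{T1}
For every $z>0$, $R>6$ and $a>0$ there exists a regular flow. Its current density, its stress energy-momentum tensor and all higher moments are continuous on $2\le\xi\le R$.
\end{theorem}

For test functions $\psi$ of polynomial growth, a regular flow satisfies
\begin{equation}\label{bal}
\frac{d}{d\xi}\big(\xi^2\av{u\psi}\big)=\xi^2\av{\LL\psi}
+\frac{\xi^2}{2}\iint bff_*\,\overline{\psi'+\psi'_*-\psi-\psi_*}\,dp\,dp_* .
\end{equation}
In particular, the accretion rates $\dot{\cal N}=-4\pi\xi^2\av u$ and $\dot{\cal E}=-4\pi\xi^2\av{u\varepsilon}$ do not depend on $\xi$.

Below, $x\lesssim y$ means $x\le Cy$. The positive constants $C$ and $c$ may depend on $z$, on $R$ and on the order of a moment.

\section{Trajectories and collisions}

\subsection{Trajectories}

Almost every trajectory in the shell $2<\xi<R$ is of one of two kinds. Those of the first kind enter from the reservoir or from the white hole, cross each radius at most twice, and leave after finite proper time. A regular flow vanishes at the white hole end. Indeed, $\int q\,d\tau$ diverges there, whereas $\int qf\,d\mu$ is finite.

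Those of the second kind are periodic in $\xi$, and they form the bound region $\Gamma_b$. As a function of $x=1/\xi$, the quantity $u^2$ is a cubic whose roots add up to $1/2$. Bound trajectories correspond to roots $1/R<x_1<x_2<1/2-x_1-x_2$. They therefore cover exactly the radii
\begin{equation}
\xi_b<\xi<R,\qquad \xi_b=\frac{4R}{R-2}>4 .
\end{equation}

\begin{lemma}\label{L1}
Follow a trajectory forward from a point where $\gamma=\gamma_0$.
\begin{itemize}
\item[(a)] One has $\gamma\lesssim\gamma_0$.
\item[(b)] For $k\geq1$, $\int_{\xi\le5/2}\gamma^{k+1}d\tau\lesssim\gamma_0^k$.
\item[(c)] If $\lambda\le1$, then $\LL u\le-c$, and the time spent in the shell is bounded.
\item[(d)] If $\varepsilon\geq2$, the time spent in $\xi\geq5/2$ is $\lesssim\varepsilon^{-1}[1+\log_+(\varepsilon^2/d)]$. Here $d=|\lambda^2-\lambda_c(\varepsilon)^2|$, and $\lambda_c$ is the critical angular momentum for capture.
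\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $\gamma\le5\varepsilon$ for $\xi\geq5/2$, while $\xi^2q$ decreases for $\xi\le3$.

In $\xi\le5/2$, Eq.~(\ref{geo}) gives $\LL(\xi^2q)^k\le-cq^{k+1}$ and $\LL u\le-cm_\perp^2$. A trajectory has at most two segments there. At each point either $|u|\geq\varepsilon/2$ or $m_\perp^2\geq3\varepsilon^2/4$, so the segments last a time $\lesssim1/\varepsilon$. This proves (b). Part (c) follows from (\ref{geo}) and $(\xi-3)/\xi^2\le1/12$.

For (d), write $u^2=N\xi^{-2}(\Lambda-\lambda^2)$ with $\Lambda=\varepsilon^2\xi^2/N-\xi^2$. Then $\Lambda''=2(\varepsilon^2-1)+16\varepsilon^2(\xi-2)^{-3}\geq\varepsilon^2$, and $\min\Lambda=\lambda_c^2$. If $\lambda<\lambda_c$, then $\Lambda-\lambda^2\geq d+\varepsilon^2y^2/2$, with $y$ the distance to the minimum. If $\lambda>\lambda_c$, then $\Lambda-\lambda^2\geq\varepsilon\sqrt{2d}\,y+\varepsilon^2y^2/2$, with $y$ the distance to the turning point. Integrating $d\xi/|u|$ gives (d).
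\end{proof}

By (c) and the convexity of $\Lambda$, bound trajectories have $\lambda>1$ and $\varepsilon<2$. We call a trajectory with $\varepsilon\geq2$ \emph{exceptional} if $d<\exp(-\varepsilon^{1/4})$. By (d), the other trajectories with $\varepsilon\geq2$ spend a time $\lesssim\varepsilon^{-3/4}$ in $\xi\geq5/2$. The exceptional ones with $\varepsilon\geq P$ fill a part of that region of measure $\lesssim\exp(-P^{1/4}/2)$.

We also need the \emph{beam} $B=\{\lambda\le1,\ 3\le\varepsilon\le4,\ u<0\}$. It runs from the reservoir to the horizon with $u\le-2$, and its momentum volume is at least $c$ at each radius.

\subsection{Collisions}

Since $-p\cdot p_*=m_\perp m_{\perp*}\cosh(\zeta-\zeta_*)-p_\perp\cdot p_{\perp*}$, we have
\begin{equation}\label{az}
g^2\geq2(m_\perp m_{\perp*}-1)\qquad\text{whenever } p_\perp\cdot p_{\perp*}\le0 .
\end{equation}
By rotational symmetry this applies to half of all pairs. Therefore
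\begin{equation}\label{nulow}
\nu\geq cA\min(|p_\perp|,1).
\end{equation}

An outgoing momentum is $p'=(p+p_*)/2+g\omega/2$, where $\omega$ is a uniformly distributed unit vector orthogonal to $p+p_*$. Hence $u'$ is uniformly distributed on an interval which is centered at $(u+u_*)/2$ and contains $u$. The same holds for $\varepsilon'$. The lengths of the two intervals satisfy
\begin{equation}\label{Delta}
\Delta_u^2=g^2\Big[N+\frac{(u+u_*)^2}{s}\Big],\qquad
\Delta_\varepsilon^2=b^2\big[(u+u_*)^2+N|p_\perp+p_{\perp*}|^2\big].
\end{equation}
It follows that each of the events
\begin{equation}\label{half}
|u'|,|u'_*|\geq\Delta_u/8,\qquad\qquad \varepsilon',\varepsilon'_*\geq(\varepsilon+\varepsilon_*)/4
\end{equation}
has probability at least $1/2$.

\begin{lemma}\label{L2}
If $0\le f\le F$, then $Q^+\lesssim F^{3/4}A\,\nu^{1/4}\le F^{3/4}A^{5/4}$ at every momentum $p$.
\end{lemma}

\begin{proof}
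In the center-of-mass frame one finds $\pi b\,\overline{\psi'}=\int\psi(p')\,\delta\big((p+p_*-p')^2+1\big)dp'$. Thus
\[
Q^+(p)=\frac1\pi\iint f(p_1)f(p_2)\,\delta\big((p_1+p_2-p)^2+1\big)\,dp_1dp_2 .
\]
In the rest frame of $p$, write $p_i=(E_i,\rho_i\omega_i)$ with $\rho_i=\sqrt{E_i^2-1}$, so that $dp_i=\rho_i\,dE_i\,d\omega_i$. The argument of $\delta$ is $2[\rho_1\rho_2\,\omega_1\cdot\omega_2-(E_1-1)(E_2-1)]$. Let $f_E$ be the restriction of $f$ to the sphere of energy $E$, and let $S_\theta$ average over circles of angular radius $\theta$. Then
\begin{equation}\label{carl}
Q^+(p)=\iint(f_{E_1},S_\theta f_{E_2})_{L^2(S^2)}\,dE_1dE_2,\qquad
\sin^2\theta=\frac{2(E_1+E_2)}{(E_1+1)(E_2+1)}\geq\frac1{\sqrt{E_1E_2}},
\end{equation}
with $\theta\le\pi/2$.

The eigenvalues of $S_\theta$ are the Legendre polynomials $P_l(\cos\theta)$. For $l\geq1$ they obey Bernstein's inequality $|P_l(\cos\theta)|\le(2/\pi l\sin\theta)^{1/2}$~\cite{Szego}. The dual of the Sobolev embedding $H^{1/4}(S^2)\subset L^{8/3}(S^2)$ now gives $(\phi,S_\theta\psi)\lesssim(\sin\theta)^{-1/2}\|\phi\|_{8/5}\|\psi\|_{8/5}$. With $j(E)=\int f_E\,d\omega$ we obtain
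\[
Q^+\lesssim F^{3/4}I^2,\qquad I=\int_1^\infty E^{1/8}j^{5/8}dE .
\]

We have $A=\int j\rho\,dE$ and $\nu=\int j\rho b\,dE$, where $b=\rho/(E+1)$. Split $I$ at $\rho_0=\nu/A\le1$ and apply H\"older's inequality to each part:
\[
I\lesssim A^{5/8}\Big(\int_{\rho<\rho_0}\rho^{-5/3}dE\Big)^{3/8}
+\nu^{5/8}\Big(\int_{\rho>\rho_0}E^{1/3}(\rho b)^{-5/3}dE\Big)^{3/8}
\lesssim A^{5/8}\rho_0^{1/8}+\nu^{5/8}\rho_0^{-1/2}.
\]
Both terms equal $A^{1/2}\nu^{1/8}$.
\end{proof}

\subsection{Linear estimates and compactness}

Put $M_k[h]=\int\gamma^k|h|\,d\mu$ and $J_k[h]=\sup_\xi\int|u|\gamma^k|h|\,dp$. Given $f\geq0$ and $0<\alpha\le1$, let $h$ solve
\begin{equation}\label{lin}
\LL h+(\alpha+\nu[f])h=Q^+[f]
\end{equation}
with the data (\ref{BC}) and zero data at the white hole. It is obtained by integrating along trajectories, from the infinite past in the case of bound ones. The same representation holds with $\alpha=0$ and $h=f$ for a regular flow with $a>0$. In that case the beam makes $A$ positive, so $\nu>0$ on $\Gamma_b$ by (\ref{nulow}).

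\begin{lemma}\label{L3}
If $f\le F$ and $A[f]\le K$, then in both cases, for $k\geq1$,
\begin{equation}\label{linest}
\sup h\le a+C(1+K)K^{1/4}F^{3/4},\qquad
J_k[h]+M_{k+3/4}[h]\lesssim a+\sup h+KM_k[f].
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda\geq1$, Lemma~\ref{L2} and (\ref{nulow}) give $Q^+\lesssim F^{3/4}K^{1/4}\nu$. For $\lambda\le1$ we integrate $Q^+\lesssim F^{3/4}K^{5/4}$ over a bounded time. This proves the first estimate.

Since $\gamma'\le\gamma+\gamma_*$, we have $\int\gamma^kQ^+d\mu\lesssim KM_k[f]$. Outside $\Gamma_b$,
\begin{equation}\label{source}
h\le(\text{value at entry})+\int_{\rm past}Q^+d\tau .
\end{equation}
Together with (\ref{measure}) and Lemma~\ref{L1}(a), this bounds $J_k$; the bound trajectories contribute $\lesssim\sup h$. To bound $M_{k+3/4}$, integrate (\ref{source}) in time. Use Lemma~\ref{L1}(b) in $\xi\le5/2$, and the time bound $\varepsilon^{-3/4}$ in $\xi\geq5/2$. What remains is the part of $\xi\geq5/2$ where $\varepsilon\le2$ or the trajectory is exceptional. All powers of $\gamma$ are integrable there, so it contributes $\lesssim\sup h$.
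\end{proof}

We have $m_\perp\le\gamma$ and $1/\varepsilon\le2q\le4\gamma$. Hence the set $\{|u|<\eta,\ \gamma\le P\}$ has volume $\lesssim\eta P^3$, uniformly up to the horizon. Splitting at $|u|=\eta\gamma^{-k-4}$, we get for every $\eta>0$
\begin{equation}\label{interp}
\int\gamma^k|h|\,dp\lesssim\eta\sup|h|+\eta^{-1}J_{2k+4}[h].
\end{equation}

\begin{lemma}\label{L4}
Suppose that $\sup|f_n|$, $\sup|\LL f_n|$ and each $J_k[f_n]$ are bounded in $n$. For continuous $\phi$ of polynomial growth, the functions $\xi\mapsto\int\phi f_n\,dp$ are then equicontinuous on $[2,R]$. If $f_n\geq0$ and $f_n\to f$ weak-$*$ in $L^\infty$, these functions converge uniformly, $\nu[f_n]\to\nu[f]$ pointwise, and $Q^+[f_n]\to Q^+[f]$ weak-$*$.
\end{lemma}

\begin{proof}
If $\phi=u\psi$ with $\psi\in C^1_c$, then $\xi^2\int\phi f_n\,dp$ has the bounded derivative $\xi^2\int\LL(\psi f_n)\,dp$. A general $\phi$ can be approximated by such functions, except where $\gamma$ is large or $|u|$ is small. These two sets contribute little, uniformly in $n$ and $\xi$, by (\ref{interp}) and the volume bound preceding it. This proves equicontinuity, and hence uniform convergence.

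In particular, at each radius the measures $f_n\,dp$ converge weakly, and so do their tensor squares. The last two claims follow, because $b$ and $b\,\overline{\psi'}$ are bounded and continuous for $\psi\in C_c$, and because $Q^+[f_n]$ is bounded by Lemma~\ref{L2}.
\end{proof}

\section{Accretion rates and entropy production}

Although the reservoir injects particles at a rate proportional to $R^2$, the black hole accepts only a bounded amount of them. To state this, we introduce the entropy production
\[
D(\xi)=\frac14\iint b\,\overline{(f'f'_*-ff_*)\log\frac{f'f'_*}{ff_*}}\,dp\,dp_*\geq0,\qquad
{\cal D}=\int_2^R\xi^2D\,d\xi .
\]

\begin{theorem}\label{T2}
Let $c_1=\sqrt{32/243}$ and $c_2=\sqrt{2/27}$. Every regular flow with $a>0$ satisfies
\begin{equation}\label{rates}
\frac{\dot{\cal N}}{r_H^2n_\infty}\le3\pi e\frac{K_2(c_1z)}{K_2(z)},\qquad
\frac{\dot{\cal E}}{r_H^2n_\infty}\le\frac{16\pi}{z}\frac{K_2(c_2z)}{K_2(z)},\qquad
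\frac{4\pi{\cal D}}{r_H^2n_\infty}\le3\pi\frac{K_2(c_1z)}{K_2(z)} .
\end{equation}
At the horizon, its tangential pressure obeys $p_{tan}\le27\dot{\cal E}/(32\pi r_H^2)$.
\end{theorem}

\begin{proof}
Put $\FF=\dot{\cal E}/4\pi>0$ and $\Pi=\xi^2\av{u^2}$. As $u$ is conserved in collisions, (\ref{bal}) gives
\begin{equation}\label{Pi}
\Pi'=\av{-1+(\xi-3)p_\perp^2},\qquad \Pi(2)=\FF .
\end{equation}
For $\xi\le3$ the right-hand side is at most $-(3-\xi)\av{m_\perp^2}=-(3-\xi)\av{\varepsilon^2-u^2}/N$. The Cauchy-Schwarz inequality gives $\Pi\,\xi^2\av{\varepsilon^2}\geq\FF^2$. Hence $\Pi\Pi'\le-(3-\xi)(\FF^2-\Pi^2)/(N\xi^2)$, which says that $\xi^2(\FF^2-\Pi^2)/N$ is nondecreasing on $(2,3]$.

At $\xi=3$ this function is at most $27\FF^2$. Since $\FF-\Pi=-N\xi^2\av{uq}$, it tends to $32\FF\av{\varepsilon q}$ at the horizon. In terms of the flux measure $d\varsigma=4\varepsilon\,dp=\pi\,d\varepsilon\,d\lambda^2$ on the horizon, we conclude that
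\begin{equation}\label{hor}
\int qf\,d\varsigma\le\frac{27}{8}\int\varepsilon f\,d\varsigma .
\end{equation}
At the horizon $2\varepsilon q=m_\perp^2$ and $p_{tan}=\av{p_\perp^2}/2$, so this proves the bound on the pressure.

Next, let $f_{eq}=ae^{-z\varepsilon}$ and multiply (\ref{BE}) by $\log(f/f_{eq})$. This is legitimate: $f|\log f|$ has finite moments, and $Q^+|\log f|$ is seen to be integrable by using $\log\max(f,\delta)$ first and letting $\delta\to0$ monotonically. At $\xi=R$ the function $f\log(f/f_{eq})-f+f_{eq}\geq0$ vanishes for incoming particles, and $f_{eq}$ carries no net flux. Therefore
\begin{equation}\label{H}
{\cal D}+\int f\,[\log(f/a)-1+z\varepsilon]\,d\varsigma\le0 .
\end{equation}
Since $q=(1+\lambda^2/4)/2\varepsilon$ on the horizon, for $\beta_1,\beta_2>0$ we have
\[
\int w\,d\varsigma=\frac{8\pi a}{\beta_1}K_2\big(\sqrt{2\beta_1\beta_2}\big),\qquad w=ae^{-\beta_1\varepsilon-\beta_2q}.
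\]

Take $\beta_1=2z/3$ and $\beta_2=8z/81$. Then (\ref{hor}) and (\ref{H}) give ${\cal D}+\int f[\log(f/w)-1]\,d\varsigma\le0$. The integrand is at least $-w$, and it is also at least $f-ew$. This yields the bounds on ${\cal D}$ and $\dot{\cal N}$. With $\beta_1=z/2$ and $\beta_2=2z/27$, the same argument gives $z\FF/4\le\int w\,d\varsigma$, which is the bound on $\dot{\cal E}$.
\end{proof}

If $a=0$, particle conservation shows that nothing leaves the shell. All boundary terms then vanish, and ${\cal D}=0$. Thus for all $a\geq0$,
\begin{equation}\label{start}
\dot{\cal N}+\dot{\cal E}+\Pi(R)+{\cal D}\lesssim a .
\end{equation}
For $\Pi(R)$ we used $|u|\le\varepsilon$ and the fact that the reservoir receives no more energy than it emits.

\section{A bound on the density}

The following estimate is the heart of the existence proof. In this section constants may also depend on $a_1$.

\begin{proposition}\label{P}
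For every $a_1>0$ there is a constant $C$ such that $A\le C$ for all regular flows with $0\le a\le a_1$.
\end{proposition}

We first use collisions to control the tangential motion by the radial one. This bounds the pressure and the amount of gas. We then rule out thin layers of high density, made of either fast or cold particles.

\subsection{Consequences of the entropy bound}

Let $\CC\{\dots\}(\xi)$ be the integral of $bff_*$ over the pairs satisfying a given condition. For $\ell>1$ one has $x\le\ell x'+(x-x')\log(x/x')/\log\ell$. Apply this to $x=ff_*$ and $x'=f'f'_*$. It shows that collisions whose two products lie in a set $S$ occur at a rate of at most $\ell A\{S\}^2+4D/\log\ell$. By (\ref{half}),
\begin{equation}\label{e1}
\CC\{\Delta_u\geq t\}\lesssim\ell A\{|u|\geq t/8\}^2+\frac{D}{\log\ell},\qquad
\CC\{\varepsilon+\varepsilon_*\geq t\}\lesssim A\{\varepsilon\geq t/4\}^2+D .
\end{equation}
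Consider the pairs with $|p_\perp|,|p_{\perp*}|\geq t\geq(2R)^{-1/2}$. By (\ref{az}) and (\ref{Delta}), half of them have $b\geq c$ and $\Delta_u\geq\sqrt N\,t$. Hence
\begin{equation}\label{e2}
A\{|p_\perp|\geq t\}\lesssim A\{|u|\geq\sqrt N\,t/8\}+\sqrt D,\qquad t\geq(2R)^{-1/2}.
\end{equation}
Now $\varepsilon^2=u^2+N+Np_\perp^2$ and $A\{|u|\geq t\}\le\Pi/t^2$. Consequently, for $t\geq8\sqrt N$,
\begin{equation}\label{e3}
A\{\varepsilon\geq t/4\}\lesssim\Pi/t^2+\sqrt D,\qquad
\CC\{\varepsilon+\varepsilon_*\geq t\}\lesssim\Pi^2/t^4+D .
\end{equation}

\subsection{The pressure and the amount of gas}

On $[2,3]$, Eq.~(\ref{Pi}) gives $\Pi\le\FF$ and $\int_2^3\av{1+(3-\xi)p_\perp^2}d\xi\le\FF$. To go further out, take a smooth cutoff $0\le\chi\le1$ which equals one on $[0,1]$ and zero on $[2,\infty)$. Put $\chi_t=\chi(\varepsilon/t)$ and $\Pi_t=\xi^2\av{u^2\chi_t}$. The function $u\chi_t$ is bounded by $2t$, and it is conserved in collisions with $\varepsilon+\varepsilon_*\le t$. Thus (\ref{bal}) and (\ref{e3}) give, for $t\geq8\sqrt N$,
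\begin{equation}\label{Pit}
\Pi_t'=\av{\chi_t[-1+(\xi-3)p_\perp^2]}+O(\Pi^2/t^3+tD).
\end{equation}
Let $X=\max\Pi$ and $t\geq8$. Subtract (\ref{Pit}) from (\ref{Pi}) and integrate over $[3,R]$. Using (\ref{start}) and (\ref{e3}), we find
\[
\int_3^R(\xi-3)\av{(1-\chi_t)p_\perp^2}\,d\xi\lesssim t\sqrt a+X/t^2+X^2/t^3 .
\]
For $\xi\geq3$ the support of $\chi_t$ lies in $|p_\perp|\le4t$. By (\ref{e2}),
\[
\av{\chi_tp_\perp^2}\le\int_0^{4t}2y\,A\{|p_\perp|\geq y\}\,dy\le\frac{A}{2R}+C\Pi+Ct^2\sqrt D .
\]
On $[3,R]$, therefore, $\Pi'+A/2\le C\Pi+Ct^2\sqrt D+(\xi-3)\av{(1-\chi_t)p_\perp^2}$. Gronwall's inequality gives
\[
X+\int_2^RA\,d\xi\lesssim t^2\sqrt a+X/t^2+X^2/t^3\qquad\text{for all }t\geq8 .
\]
If $X$ is large, choose $t$ to be a small fixed multiple of $\sqrt X$. The first term can then be absorbed and the others are $O(\sqrt X)$, so $X\lesssim1$. Knowing this, choose $t$ to be a large constant and absorb the last two terms. Returning to (\ref{Pi}), we have shown that
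\begin{equation}\label{mass}
\max\Pi+\int_2^RA\,d\xi\lesssim\sqrt a,\qquad \int_2^R|\xi-3|\av{p_\perp^2}\,d\xi\lesssim1 .
\end{equation}
In particular $f=0$ if $a=0$, and we assume $a>0$ from now on.

We need two refinements near the horizon. First, take $\psi=\xi^2q$ in (\ref{bal}) and integrate from $2$ to $\xi_1\in[5/2,11/4]$. We have $uq\le0$ at the horizon and $uq\geq-m_\perp^2/2$ everywhere, so $\int_2^{5/2}\av{q^2}d\xi\lesssim\av{m_\perp^2}(\xi_1)$. Average this over $\xi_1$. Second, integrate (\ref{Pit}) from $2$ to $\xi\le3$ with $t=8N(\xi)^{1/4}$. The first term is negative and $\Pi_t(2)\lesssim t\dot{\cal N}$, so $\Pi_t(\xi)\lesssim t+N/t^3$. The results are
\begin{equation}\label{red}
\int_2^{5/2}\av{q^2}\,d\xi\lesssim1,\qquad
\big\langle u^2\,1_{\{\varepsilon\le8N^{1/4}\}}\big\rangle\lesssim N^{1/4}.
\end{equation}
For $\xi\geq3$ the second estimate follows from (\ref{mass}).

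Finally, dense layers contain little gas. By (\ref{mass}) the beam has bounded optical depth, so $A\{B\}\geq ca$. A beam particle and a particle with $|u|\le1$ have $\Delta_u\geq1$, and hence $b\geq c$ by (\ref{Delta}). For large $K$, on the set $\{A>K\}$ we have $A\{|u|\le1\}\geq A/2$, and (\ref{e1}) gives $aA\lesssim\ell+D/\log\ell$. This set has length $\lesssim1/K$. Taking $\ell=\sqrt K$ and comparing with (\ref{mass}), we obtain
\begin{equation}\label{equi}
\int_{A>K}A\,d\xi\lesssim\min\Big(\sqrt a,\frac1{a\log K}\Big)\le(\log K)^{-1/3}.
\end{equation}

\subsection{Fast particles}

Let $Y=\max A$ and $F=\sup f$, and suppose that $Y$ is large. Lemma~\ref{L3} gives $F\lesssim Y^5$. We claim that
\begin{equation}\label{YF}
Y\lesssim\eta F,\qquad \eta=Y^{-1/200}.
\end{equation}

Multiply (\ref{BE}) by $\psi=\min(u^2/t^2,1)$, with $t\geq1/2$, and integrate. By (\ref{geo}) and (\ref{mass}), the boundary terms and $\int f|\LL\psi|\,d\mu$ are $\lesssim1/t$. The loss term is $\lesssim\int A\Pi\,d\xi/t^2$. By (\ref{half}), the gain term dominates the rate of collisions with $\Delta_u\geq t$. Hence
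\begin{equation}\label{leak}
\int\CC\{\Delta_u\geq t\}\,d\xi\lesssim1/t .
\end{equation}

For $P\geq8$ put $S(P)=\int\CC\{\varepsilon+\varepsilon_*\geq P\}\,d\xi$. In each such collision one particle has $\varepsilon\geq P/2$. The region $\xi\le5/2$ contributes $\lesssim1$ by (\ref{e3}). It also contributes $\lesssim Y/P^2$, since $\int_2^{5/2}\av{\varepsilon^2}d\xi\lesssim1$ by (\ref{mass}). In $\xi\geq5/2$, the fast particle has $|u|\geq P/4$ or $m_\perp\geq P/3$. The first case contributes $\lesssim P^{-2}$. In the second, (\ref{az}) shows that half of the pairs have $b\geq c$ and $\Delta_u^2\geq P/15$, so (\ref{leak}) applies. Altogether,
\begin{equation}\label{S1}
S(P)\lesssim P^{-1/2}+\min(1,Y/P^2).
\end{equation}
For $P\geq Y^{4/3}/2$ the right-hand side is $\lesssim P^{-1/2}$. For such $P$, Eq.~(\ref{source}) and Lemma~\ref{L1}(d) give
\[
\int_{\varepsilon\geq P}f\,d\mu\lesssim P^{-2}+P^{-3/4}\big[e^{-zP/2}+S(P)\big]+Fe^{-P^{1/4}/2}\lesssim P^{-5/4}.
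\]
The three terms come from $\xi\le5/2$, from the non-exceptional trajectories, and from the exceptional ones. It follows that $S(P)\lesssim YP^{-5/4}$ for $P\geq Y^{4/3}$. Using (\ref{S1}) for smaller $P$ and summing over dyadic $P\geq8$, we get from (\ref{source})
\begin{equation}\label{flux}
\big\langle|u|\,\varepsilon^{9/8}\,1_{\{\varepsilon\geq8\}}\big\rangle\lesssim1+\sum_PP^{9/8}S(P)\lesssim Y^{5/6}.
\end{equation}

We now estimate $A$ at a given radius. The set $Z=\{|\zeta|<\eta m_\perp^{-17/8}\}$ has volume $\lesssim\eta$, so $A\{Z\}\lesssim\eta F$.

Suppose first that $N\geq\eta^4$. Outside $Z$ we have $|u|\varepsilon^{9/8}\geq N^{17/16}\eta\geq\eta^6$. Use (\ref{mass}) for $\varepsilon\le8$ and (\ref{flux}) for $\varepsilon\geq8$. The particles outside $Z$ then contribute $\lesssim\eta^{-12}+\eta^{-6}Y^{5/6}\lesssim\eta Y$.

Suppose next that $N\le\eta^4$. The particles with $|u|\geq\eta^2$ contribute $\lesssim\eta^{-4}\le\eta Y$. For the others, the identity $m_\perp^2=Nq^2-2uq$ implies $q\gtrsim m_\perp/\eta^2$. They cannot have come from $\xi\geq5/2$, since by (\ref{geo}) they would then have $|u|\geq c$. Their past therefore lies in $\xi<5/2$, where $\xi^2q$ decreases, and it begins at the white hole. Using (\ref{source}), $q'\le q+q_*$ and (\ref{red}), we find
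\[
\big\langle|u|\,q^{3/2}\,1_{\{|u|\le\eta^2\}}\big\rangle
\lesssim Y\int_2^{5/2}\big\langle q^{3/2}\,1_{\{q\geq c/\eta^2\}}\big\rangle\,d\xi\lesssim\eta Y .
\]
Moreover,
\begin{equation}\label{uq}
|u|q=\tfrac12m_\perp^2|e^{2\zeta}-1|\gtrsim m_\perp^2\min(|\zeta|,1).
\end{equation}
Outside $Z$ these particles thus have $|u|q^{3/2}\gtrsim1$, and they contribute $\lesssim\eta Y$.

In both cases $A\lesssim\eta F+\eta Y$. Since $\eta$ is small, this proves (\ref{YF}).

\subsection{Cold particles}

Suppose that $Y$ can be arbitrarily large. By (\ref{YF}), $F$ is then large and $\delta(\xi):=(A/F)^{1/3}$ is uniformly small. Call a phase space point \emph{cold} if $Q^+>F\nu/2$ there. At such a point Lemma~\ref{L2} gives
\begin{equation}\label{cold}
\nu\lesssim A\delta,\qquad Q^+\lesssim FA\delta .
\end{equation}
Integrating (\ref{BE}) along a trajectory, we obtain
\begin{equation}\label{Fb}
f\le a+\frac F2+CF\int_{\rm cold}A\delta\,d\tau .
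\end{equation}
By (\ref{nulow}), cold points have $|p_\perp|\lesssim\delta$, so we need only consider trajectories with $\lambda\le1$. These last a bounded time. Hence the points with $A\le F^{1/8}$ contribute $\lesssim F^{-1/6}$ to the integral, and we may assume that $A>F^{1/8}$.

By (\ref{cold}) and Chebyshev's inequality, at least half of $A$ is due to particles $p_*$ with $g\lesssim\delta$ relative to the cold momentum $p$. They have $|p_{\perp*}|\lesssim\delta$ and $|\zeta_*-\zeta|\lesssim\delta$. This has two consequences.

First, $q_*$ is comparable to $q$. If $\xi\geq5/2$, then either $|\zeta|\le1$ and $q\lesssim1$, or else $q\lesssim|u_*|$. Therefore
\begin{equation}\label{c1}
Aq^2\lesssim A+\Pi+\av{q^2}\,1_{\{\xi\le5/2\}},
\end{equation}
and the right-hand side has bounded integral over $\xi$.

Second, suppose that $|\zeta|\le1$. Since $f\le F$ and $A=F\delta^3$, those of the above particles with $|\zeta_*|\le c\delta$ contribute at most $A/4$ when $c$ is small. The others have $|u_*|\geq c\sqrt N\delta$ and $\varepsilon_*\le8\sqrt N$. By (\ref{red}) we get $AN\delta^2\lesssim N^{1/4}$. As $N$ is comparable to $\varepsilon^2$ here,
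\begin{equation}\label{c2}
\delta\lesssim\delta_1:=F^{-1/5}\varepsilon^{-3/10},
\end{equation}
where $\delta_1$ is constant along the trajectory.

Fix $0<\kappa<1$ and divide the cold points into two classes. If $|\zeta|\le\kappa N^{1/4}\delta$, then $|u|\lesssim\kappa\varepsilon^{3/2}\delta_1$. By Lemma~\ref{L1}(c), this lasts a time $\lesssim\kappa\varepsilon^{3/2}\delta_1$. Since $A\delta=F\delta^4$, these points contribute $\lesssim\kappa F\delta_1^5\varepsilon^{3/2}=\kappa$.

At the remaining points, $\delta/|u|\lesssim\kappa^{-1}(1+q^{3/2})$. For $|\zeta|\geq1$ this follows from (\ref{uq}), and for $|\zeta|\le1$ it holds because $q$ is comparable to $N^{-1/2}$. Now write $d\tau=|d\xi|/|u|$ and use H\"older's inequality with (\ref{c1}) and (\ref{equi}). These points contribute
\[
\lesssim\kappa^{-1}\Big(\int_{A>F^{1/8}}A\,d\xi\Big)^{1/4}\lesssim\kappa^{-1}(\log F)^{-1/12}.
\]

Choosing $\kappa$ small and then $F$ large, we deduce from (\ref{Fb}) that $F\le a+3F/4$. This contradicts $F$ being arbitrarily large, and Proposition~\ref{P} is proved. \qed

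\section{Construction of the flows}

We now prove Theorem~\ref{T1}. Fix $a>0$, and take $K$ larger than the constant in Proposition~\ref{P} for $a_1=a$. Let $\KK$ be the set of functions with
\[
0\le f\le F,\quad A[f]\le K,\quad |\LL f|\le F_1,\quad M_{k+3/4}[f]\le C_k,\quad J_k[f]\le C_k'\qquad(k=1,2,\dots).
\]
The constants are chosen as follows. The first estimate in (\ref{linest}) is sublinear in $F$. The second is sublinear in $M_{k+3/4}[f]$, because $M_k\le M_{k+3/4}^{\vartheta}M_0^{1-\vartheta}$ with $\vartheta<1$ and $M_0\lesssim K$. We can thus choose $F$, $C_k$ and $C_k'$, independently of $\alpha$, so that the solution $h$ of (\ref{lin}) obeys these bounds whenever $f\in\KK$. We take $F_1$ to be a bound for $Q^+[f]+(1+K)F$. The set $\KK$ is convex, and it is compact and metrizable in the weak-$*$ topology.

The solution $h$ need not satisfy $A[h]\le K$, so we rescale its two parts. Write $h=ah_1+h_2$, where $h_1$ has unit amplitude and no source, and $h_2$ has the source $Q^+[f]$ and no inflow. The beam gives $A[h_1]\geq c(K)>0$. Define
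\[
\Phi(f)=a'h_1+\sigma h_2,\qquad
\sigma=\frac{K}{\max(K,\max_\xi A[h_2])},\qquad
a'=\min\Big(a,\ \min_\xi\frac{K-\sigma A[h_2]}{A[h_1]}\Big).
\]
Then $0\le\Phi(f)\le h$ and $A[\Phi(f)]\le K$, so $\Phi$ maps $\KK$ into itself. Moreover, either $a'=a$ or $\max A[\Phi(f)]=K$.

The map $\Phi$ is continuous. Indeed, let $f_n\to f$ in $\KK$. By Lemma~\ref{L4}, every limit point of the corresponding $h_1$ or $h_2$ solves the linear problem for $f$, with the correct data at $\xi=R$. It has finite moments, so it vanishes at the white hole. Since $\alpha>0$, such a solution is unique. The densities $A[h_1]$ and $A[h_2]$ converge uniformly, and therefore $\sigma$ and $a'$ converge.

By the Schauder-Tychonoff theorem, $\Phi$ has a fixed point. It solves $\LL f+\alpha f=\sigma Q^+[f]-\nu[f]f$ with amplitude $a'$. If $a'=0$, integration gives $\alpha\int f\,d\mu\le(\sigma-1)\int Q^+d\mu\le0$, contradicting $\max A=K$. So $a'>0$. This means that $\sigma A[h_2]<K$ everywhere, which forces $\sigma=1$.

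Now let $\alpha\to0$ along a subsequence. By Lemma~\ref{L4} and (\ref{interp}), the limit is a regular flow with continuous moments and some amplitude $a'\le a$. Either $a'=a$ or $\max A=K$. Proposition~\ref{P} excludes the second possibility, and Theorem~\ref{T1} is proved. \qed

\section{Comparison with the collisionless and perfect fluid cases}

Let $f_0$ equal $e^{-z\varepsilon}$ on the trajectories which come from the reservoir, and zero elsewhere. This is the collisionless flow with a finite reservoir~\cite{Gamboa}, and it tends to the flow of~\cite{RS1,RS2} as $R\to\infty$. One might expect $f/a$ to approach $f_0$ as $a\to0$. However, collisions fill and empty the bound trajectories at rates of the same order. This mechanism is familiar from stellar cusps~\cite{BW} and from ions trapped around charged grains~\cite{Goree}. The next theorem establishes it for Eq.~(\ref{BE}).

\begin{theorem}\label{T3}
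Fix $z$ and $R$. For every regular flow with $0<a\le1$, the following hold with constants independent of $a$.
\begin{itemize}
\item[(i)] The accretion rates of $f/a$ differ from those of $f_0$ by $O(a)$. Moreover, $\int\gamma^k|f/a-f_0|\,dp\lesssim\sqrt a$ for $2\le\xi\le\xi_b$ and every $k$.
\item[(ii)] One has $c\le f/a\le C$ almost everywhere on $\Gamma_b$.
\end{itemize}
As $a\to0$, every weak-$*$ limit point of $f/a$ has the form $f_0+f_b$. Here $f_b$ is a function of $(\varepsilon,\lambda)$ supported on $\Gamma_b$, and $\oint Q[f_0+f_b]\,d\tau=0$ over a radial period of almost every bound trajectory.
\end{theorem}

\begin{proof}
Let $Y=\max A$. Proposition~\ref{P} gives $Y\lesssim1$, and the beam then gives $a\lesssim Y$. By Lemma~\ref{L3}, the functions $f/Y$ satisfy the hypotheses of Lemma~\ref{L4} uniformly. We first show that $Y\lesssim a$.

If not, there is a sequence with $a/Y\to0$ along which $f/Y$ converges to some $\hat f$ with $\max A[\hat f]=1$. The outgoing flux of $f/Y$ is at most its incoming flux, which tends to zero. On a trajectory of duration at most $\tau_0$, the function $f$ is at most $e^{C\tau_0}$ times its value at exit. Hence $\hat f=0$ outside $\Gamma_b$.

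For every measurable union $S$ of bound trajectories, periodicity gives $\int_SQ[f]\,d\mu=0$. The same therefore holds for $\hat f$. Let $\varepsilon_1$ be the essential supremum of $\varepsilon$ on $\{\hat f>0\}$, and take $S=\Gamma_b\cap\{\varepsilon\le\varepsilon_1\}$. Collisions conserve particle number, so $Q[\hat f]$ also has zero integral over the complement of $S$. As $\hat f$ vanishes there, it follows that $Q^+[\hat f]=0$ for $\varepsilon>\varepsilon_1$.

Now consider two bound particles whose tangential momenta make an angle between $\pi/2$ and $2\pi/3$. By (\ref{az}) and (\ref{Delta}), they have $\Delta_\varepsilon\geq c_0>0$. If both energies exceed $\varepsilon_1-c_0/4$, then $\varepsilon'>\varepsilon_1$ with positive probability. Such pairs have positive weight under $\hat f$, which is a contradiction. Thus $f/a$ and its moments are uniformly bounded.

Outside $\Gamma_b$, the difference $f/a-f_0$ has zero data and satisfies $\LL(f/a-f_0)=aQ[f/a]$. As in Lemma~\ref{L3}, its fluxes $J_k$ are $O(a)$. This gives the statement on the rates, and (\ref{interp}) with $\eta=\sqrt a$ completes (i).

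For (ii), note that $\Lambda'\geq24$ when $\xi\geq4$ and $\varepsilon\geq2$. Incoming particles there have therefore left the reservoir a bounded time earlier. For them, $f/a$ is bounded below on each bounded range of energies.

The bound momenta $p$ lie in a compact set. Hence there are $E_0$ and $\theta_0>0$ with the following property. In the rest frame of $p$, every momentum with $E\geq E_0$ and direction within $\theta_0$ of the ingoing radial light ray has $u<0$ and $\varepsilon\geq2$. Increase $E_0$ until $\theta<\theta_0/2$ in (\ref{carl}) for $E_1,E_2\in[E_0,2E_0]$. Then (\ref{carl}) gives $Q^+\geq ca^2$ on $\Gamma_b$. On a bound trajectory $f$ is a weighted average of $Q^+/\nu$, and $\nu\le Y\lesssim a$. This proves (ii).

The last statement follows from Lemma~\ref{L4}, from $\LL(f/a)\to0$, and from $\int_SQ[f/a]\,d\mu=0$.
\end{proof}

Weak collisions therefore preserve the collisionless accretion rates and the pressure anisotropy at the horizon. At every radius between $\xi_b$ and $R$, on the other hand, the limiting current exceeds the collisionless one by a future-directed timelike vector. The particle density there is strictly larger, however small the cross section.

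For strong collisions we can use Theorem~\ref{T2}. Since $D$ is quadratic in $f$, the entropy production of $f/a$ is $O(1/a)$, uniformly in $R$. In this integrated sense, collisions do drive the gas towards local equilibrium.

As $z\to0$, the first two bounds in (\ref{rates}) become $27e/8$ and $32/3$ times the collisionless rates $\dot{\cal N}=27\pi r_H^2n_\infty/4$ and $\dot{\cal E}=81\pi r_H^2n_\infty/4z$ found in~\cite{RS2}. For comparison, the Michel flow of an ultrarelativistic gas has $\dot{\cal N}=6\sqrt3\,\pi r_H^2n_\infty$, about $1.54$ times the collisionless value. Thus no amount of scattering raises the accretion rates of a hot gas by much more than one order of magnitude. For $z\gg1$ the bounds grow exponentially and are of little practical use.

\section{Conclusions}

We have shown that the nonlinear Boltzmann equation admits bounded, horizon-regular, steady accretion flows into a Schwarzschild black hole at every temperature and every Knudsen number. Their accretion rates obey explicit bounds which involve neither the cross section nor the reservoir radius. Regarding the question raised in~\cite{RS2}, weak collisions leave the collisionless picture intact up to $\xi_b$, which tends to $2r_H$ for a distant reservoir. Beyond that radius they change it at leading order.

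Several questions remain open. We have not proved that the flows are unique or stable. The constant in Proposition~\ref{P} depends on $R$ and on the upper bound for $a$, so our argument gives neither a reservoir at infinity nor convergence to the Bondi-Michel flow. It also relies on the decay of the cross section at high energies, and it does not cover a cross section which stays constant in that regime.

\end{document}
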